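\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\len}{len}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{|OPT|}

\begin{document}

\title{Adversarial TSP With Arbitrary Regions:\\ A Near-Linear Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em adversarial TSP} of Citovsky, Mayer and Mitchell, we commit to a cyclic ordering of $n$ regions of a metric space, and an adversary then places one point in each region so as to maximize the length of the tour. The problem was known to have a $3$-approximation in general, and a polynomial-time approximation scheme (PTAS) for disjoint unit disks in the plane. We give a PTAS for {\em arbitrary} regions in any metric space of bounded doubling dimension, and so in any Euclidean space of fixed dimension. The regions may overlap, be disconnected, and have any shapes and sizes. For fixed accuracy and dimension the running time is $O(N\log n)$, where $N$ is the number of points describing the regions. The bound on the dimension cannot be dropped: the problem is APX-hard for regions of at most two points in nearly uniform metrics, and every space that is not doubling contains arbitrarily large such metrics. For general metric spaces we improve the approximation factor to $5/2$.
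\end{abstract}

\section{Introduction}

We study a traveling salesman who must fix the order of his $n$ visits before he learns where they will take place. He knows only that the $i$th site lies in a region $R_i$ of a metric space $(X,d)$. The {\em adversarial TSP} (ATSP) asks for the cyclic ordering whose tour is shortest in the worst case over all placements of the sites.

Citovsky, Mayer and Mitchell~\cite{cmm} introduced the problem. They gave a $3$-approximation for arbitrary regions, an ordering of cost at most $(7/3+\eps)\opt+1$ for parallel unit segments in the plane, and a PTAS, with running time $n^{O(1/\eps)}$, for disjoint unit disks in the plane. Their PTAS depends on the fact that the thickened edges of an optimal tour cover every point a bounded number of times. They note that it extends to fat regions of similar sizes and bounded overlap, and they leave open both disjoint fat regions of different sizes and near-linear running time. For regions that overlap freely, the bound on the covering is false.

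In this paper we show that no assumption on the regions is needed. For every fixed $\eps>0$, we compute a $(1+\eps)$-approximation in $O(N\log n)$ time for arbitrary finite regions, of total size $N$, in any metric space of fixed doubling dimension (Theorem~\ref{thm:ptas}). In $\mathbb{R}^D$ this also covers arbitrary segments, polytopes and balls (Corollary~\ref{cor:euclid}). The restriction on the space is essentially necessary. Every space that is not doubling contains large nearly equidistant sets, and if these can be constructed efficiently then the space admits no PTAS unless P${}={}$NP (Theorem~\ref{thm:hard}). For general metric spaces we give a $5/2$-approximation (Theorem~\ref{thm:metric}).

\subsubsection*{Related Work}

The $3$-approximation of~\cite{cmm} runs Christofides' algorithm~\cite{chr} on the maximum distances between regions, which overestimate the cost of a tour by a factor of at most $2$. Using the algorithm of Karlin, Klein and Oveis Gharan~\cite{kko} instead lowers the factor $3$ by a minute constant. Bougeret, Omer and Poss~\cite{bop} extend the method of maximum distances to other network problems and show that the overestimate of $2$ is attained on cycles. They also give an approximation scheme for adversarial $s$--$t$ paths. We know of no other improvement on the guarantees of~\cite{cmm}. In the TSP with neighborhoods the salesman chooses the points himself. In contrast with our result, that problem has no constant-factor approximation for arbitrary finite regions in the plane unless P${}={}$NP~\cite{ss}.

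For the ordinary TSP, the Euclidean approximation schemes are due to Arora~\cite{arora} and Mitchell~\cite{mit}, and Rao and Smith~\cite{rs} accelerated them with light spanners. Bartal, Gottlieb and Krauthgamer~\cite{bgk} gave a PTAS for doubling metrics, and near-linear running times follow from~\cite{bg,got}. Section~\ref{sec:contract} adapts ideas from~\cite{bgk,bg,got}: net-respecting edges, sparse graphs, and splitting off a smallest dense ball. It also uses a known separator argument with a ball of random radius (see~\cite{lt}). The plan of building a spanner, contracting it to bounded treewidth and lifting a solution is Klein's~\cite{klein}. Our main new ingredient is Theorem~\ref{thm:structure}, which confines the adversary to independent clusters, each attached to the rest of the instance at a bounded number of points.

\subsubsection*{Preliminaries}

The regions $R_1,\ldots,R_n$ are finite nonempty subsets of $X$, not necessarily distinct, and $N=\sum_i|R_i|$. We assume $n\ge4$, since otherwise all orderings have the same cost. A distance evaluation or an arithmetic operation takes unit time. For a cyclic sequence of sets, let
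$$\cyc(A_1,\ldots,A_m)=\max_{p_j\in A_j}\,[\,d(p_1,p_2)+\cdots+d(p_{m-1},p_m)+d(p_m,p_1)\,].$$
Points are identified with singleton sets. The {\em cost} of an ordering of the regions is its $\cyc$ value, and $\opt$ is the least cost. Let $w(A,B)=\max_{p\in A,p'\in B}d(p,p')$. Fix an arbitrary {\em anchor} $a_i\in R_i$, and let $\rho_i=w(a_i,R_i)$. The triangle inequality gives $\rho_i\le 2w(R_i,R_j)$ for every $j$, as well as the next lemma.

\begin{lemma}\label{lem:edit}
In a cyclic sequence of sets:
\begin{enumerate}
\item[(a)] deleting a term, or replacing it by a nonempty subset, does not increase $\cyc$;
\item[(b)] inserting a point $x$ next to a term $A$ increases $\cyc$ by at most $2w(x,A)$;
\item[(c)] replacing a term by a set at Hausdorff distance $h$ from it changes $\cyc$ by at most $2h$.
\end{enumerate}
\end{lemma}

A {\em link} is a sequence $(p,A_1,\ldots,A_j,p')$ whose two {\em ends} are points. It {\em carries} the sets $A_1,\ldots,A_j$, and it is {\em plain} if $j=0$. Its cost is the greatest length of a path $p,p_1,\ldots,p_j,p'$ with $p_i\in A_i$. A {\em network} is a multigraph whose edges are links, and its cost is the sum of their costs. Loops are allowed and add $2$ to the degree. A network is {\em Eulerian} if it is connected and all its degrees are even.

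\begin{lemma}\label{lem:links}
Cutting a cyclic sequence at one or more terms that are points gives an Eulerian network whose cost is the $\cyc$ value of the sequence. Conversely, an Euler tour of an Eulerian network spells out a cyclic sequence whose $\cyc$ value is the cost of the network.
\end{lemma}
\begin{proof}
The adversary has no choice at the ends of the links, so the maximization splits into one independent maximization for each link. Reversing a link does not change its cost.
\end{proof}

\begin{lemma}\label{lem:sum}
If the regions are numbered in an optimal cyclic order, then $\sum_i w(R_i,R_{i+1})\le3\opt$ and $\sum_i\rho_i\le6\opt$.
\end{lemma}
\begin{proof}
The edges of a cycle split into three matchings, and the adversary can attain $w$ on all edges of one matching at once. The second bound follows from $\rho_i\le2w(R_i,R_{i+1})$.
\end{proof}

The sharp constant in the first bound is $2$~\cite{cmm,bop}, but we do not need it.

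\section{5/2-Approximation for Arbitrary Regions in a Metric Space}

The idea is to treat each region as an {\em edge} between two anchors, rather than as a vertex. The cost of that edge accounts exactly for the adversary's choice in the region, and parities can then be corrected using distances between anchors alone.

A {\em guess} is an ordered list of two or three of the regions. Its {\em items} are this list and each of the remaining regions on its own. A {\em skeleton} for the guess is a connected network on the $n$ anchors that consists of plain links and, for each item $I$, exactly one link of the form $(a_i,I,a_j)$. Here the anchors count as distinct vertices even if they coincide as points.

\begin{lemma}\label{lem:skeleton}
For some guess there is a skeleton of cost at most $2\opt$.
\end{lemma}
\begin{proof}
Number the regions in an optimal cyclic order, so that $d(a_1,a_2)$ is the least of the distances $d(a_i,a_{i+1})$. Let $J$ be the set of even indices less than $n$. Take two copies of the sequence $(R_1,\ldots,R_n)$. Replace $R_i$ by $a_i$ in the first copy for $i\notin J$, and in the second copy for $i\in J$. Cut both copies at these anchors. By Lemmas~\ref{lem:edit}(a) and~\ref{lem:links}, we obtain two cycles of links, each of cost at most $\opt$. Together they contain every anchor and carry every region exactly once.

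One link carries $(R_n,R_1)$ if $n$ is odd, or $(R_{n-1},R_n,R_1)$ if $n$ is even. This is our guess. Every other link carries at most one region. The first cycle contains the plain link $(a_n,a_1)$, and stays connected when we remove it. Add the plain link $(a_1,a_2)$ in its place. This joins the two parts and does not increase the cost.
\end{proof}

\begin{lemma}\label{lem:matroid}
For each guess, a cheapest skeleton can be found in polynomial time.
\end{lemma}
\begin{proof}
There are $O(n^3)$ candidate links, and their costs can be computed by enumeration. Let $\mu_I$ be the least cost of a link carrying item $I$. The {\em reduced cost} of a link carrying $I$ is its cost minus $\mu_I$, and that of a plain link is its cost. All reduced costs are nonnegative.

Every skeleton contains a spanning tree with at most one link per item, and costs at least $\sum_I\mu_I$ plus the reduced cost of that tree. Conversely, any such tree extends to a skeleton of exactly this cost, by adding a cheapest link for each unused item. So it suffices to find such a tree of least reduced cost. This is a weighted intersection problem for a graphic matroid and a partition matroid, which is solvable in polynomial time~\cite{frank}.
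\end{proof}

\begin{theorem}\label{thm:metric}
The ATSP on arbitrary regions in a metric space has a polynomial-time $5/2$-approximation.
\end{theorem}
\begin{proof}
Find a cheapest skeleton over all $O(n^3)$ guesses. As in~\cite{chr}, add a shortest perfect matching of its odd-degree anchors, using plain links. By Lemma~\ref{lem:edit}(a) these anchors lie on a cycle of length at most $\opt$. That cycle splits into two perfect matchings, so our matching costs at most $\opt/2$. We now have an Eulerian network of cost at most $\frac52\opt$. Take an Euler tour and delete the anchors from it. Lemmas~\ref{lem:links} and~\ref{lem:edit}(a) show that the resulting ordering costs no more.
\end{proof}

\section{Hardness for Pairs of Points in a Nearly Uniform Metric}

We reduce from the {\em subcubic $(1,2)$-TSP}. The input is a graph of maximum degree $3$, with $v\ge3$ vertices and $e\le3v/2$ edges. A cyclic ordering of the vertices costs $v+t$ if $t$ of its consecutive pairs are non-edges. Let $v+t^*$ be the optimum. Karpinski and Schmied~\cite{ks} prove that approximation within any factor less than $673/672$ is NP-hard.

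Place the vertices at pairwise distance $1$. Create a region $\{u\}$ for each vertex $u$, and a region $\{u,u'\}$ for each edge $uu'$.

\begin{lemma}\label{lem:trails}
This instance has $\opt\le e+t^*+1$. An ordering of cost $e+t$ can be converted in polynomial time into a $(1,2)$-tour of cost at most $v+t$.
\end{lemma}
\begin{proof}
Cut an ordering at the singletons, and consider a link $(u,A_1,\ldots,A_j,u')$. Call it {\em good} if $A_1,\ldots,A_j$ are the successive edges of a walk from $u$ to $u'$, and {\em bad} otherwise. The adversary can always give each of the first $j$ steps length $1$. If in doing so he can reach both points of some $A_i$, then he can reach both points of every later pair, and so he can give the last step length $1$ too. Otherwise his moves are forced and follow a walk along $A_1,\ldots,A_j$, and the last step has length $0$ exactly when this walk ends at $u'$. Thus a good link costs $j$ and a bad link costs $j+1$. An ordering with $t$ bad links therefore costs $e+t$.

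For the first statement, list the singletons along an optimal $(1,2)$-tour. Put each edge of that tour between its endpoints, and put all other edges on a single link. At most $t^*+1$ links are bad.

For the second, suppose first that $t=0$. The links then form a closed trail through all vertices, which is a Hamiltonian cycle because degrees are at most $3$. If $t\ge1$, the good links form $t$ edge-disjoint trails, some possibly single vertices, that cover all vertices. No vertex has two occurrences in the interiors of trails. So whenever a vertex occurs twice, one occurrence is an end of a trail, and we delete it. We finish with at most $t$ disjoint paths covering all vertices, which we concatenate.
\end{proof}

Let $\gamma=1/2500$. Call a point set {\em nearly uniform} if its pairwise distances are within a factor $1+\gamma$ of one another.

\begin{theorem}\label{thm:hard}
Let $X$ be a metric space in which a nearly uniform set of $v$ points can be constructed in time polynomial in $v$. Then it is NP-hard to approximate the ATSP in $X$ within $1+\gamma$, even if every region has at most two points.
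\end{theorem}
\begin{proof}
Build the instance on a nearly uniform set. A $(1+\gamma)$-approximation for it is a $(1+\gamma)^2$-approximation for the uniform instance, and $(1+\gamma)^2\le1+\frac1{1200}$. Its uniform cost thus satisfies $e+t\le(1+\frac1{1200})(e+t^*+1)$. Since $e+t^*\le\frac32(v+t^*)$, we get $v+t\le(1+\frac1{800})(v+t^*)+2$. For large $v$, Lemma~\ref{lem:trails} then approximates the subcubic $(1,2)$-TSP within $701/700<673/672$.
\end{proof}

The theorem applies to the leaves of a star, where the ordinary TSP is trivial. More generally, $X$ has {\em doubling dimension} at most $\kappa$ if every ball is covered by $2^\kappa$ balls of half its radius. If no such $\kappa$ exists, then $X$ has arbitrarily large sets with all distances in some interval $[r,4r]$. Color each pair $p,p'$ of such a set by $\lfloor\log_{1+\gamma}(d(p,p')/r)\rfloor$. Ramsey's theorem then gives arbitrarily large nearly uniform sets. Thus, apart from the efficiency of finding these sets, Theorem~\ref{thm:hard} covers every space that the next section does not.

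\section{PTAS for Arbitrary Regions in a Doubling Metric}

Let $X$ have doubling dimension at most $\kappa$, a positive integer, and let $\eps=2^{-s}$ for an integer $s\ge2$. In this section the constants in $O(\cdot)$ may depend on $\eps$ and $\kappa$. We compute an ordering of cost at most $(1+900\eps)\opt$.

There are three steps. First, we group the regions into clusters of comparable size and position, and show that a near-optimal tour breaks into short links, each serving a single cluster. Second, we join the ends of all possible links by a light graph, and contract a small part of its length so that its treewidth becomes bounded. Third, a dynamic program chooses the links.

Write $B(y,r)$ for a closed ball and $\len(H)$ for the total edge length of a graph $H$. A set is {\em $r$-separated} if its pairwise distances are at least $r$. Covering a ball by balls of radius less than $r/2$ shows that, for $t\ge1$,
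\begin{equation}\label{eq:pack}
\text{an $r$-separated set in a ball of radius $tr$ has at most $(4t)^\kappa$ points.}
\end{equation}
We use the following theorem of Filtser and Solomon, which builds on Gottlieb~\cite{got}.

\begin{theorem}[\cite{fs}]\label{thm:spanner}
Given $m$ points of $X$, one can compute in $O(m\log m)$ time a graph on them (a {\em spanner}) in which every two points $p,p'$ are joined by a path of length at most $(1+\eps)d(p,p')$. It has $O(m)$ edges, and its length is $O(1)$ times that of a minimum spanning tree of the points.
\end{theorem}

\subsection{Clustering and a Structural Theorem}

If $n<1/\eps$, replace each $R_i$ by a maximal $\eps\rho_i$-separated subset, which has $O(1)$ points, and try all orderings. The error is at most $12\eps\opt$, by Lemmas~\ref{lem:edit} and~\ref{lem:sum}. So assume $n\ge1/\eps$.

Let $Z$ be $\sum_i\rho_i$ plus the length of a minimum spanning tree of a spanner on the anchors. Then $Z\le8\opt$, and $Y=\bigcup_iR_i$ has diameter at most $2Z$. The case $Z=0$ is trivial. Otherwise we rescale the metric so that
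$$Z=n/\eps^2,\qquad\text{and hence}\qquad n/\eps\le8\eps\opt.$$

Choose $L=O(\log n)$ with $2^L>2Z$. We use {\em nets} $Y\supseteq Y_0\supseteq\cdots\supseteq Y_L$, where $Y_l$ is $2^l$-separated and every $y\in Y$ is at distance less than $2^l$ from a nearest point $\pi_l(y)\in Y_l$. Put $Y_l=Y_L$ for $l>L$. The nets are built greedily from the top down. For any constant $t\ge2$, this takes $O(N\log n)$ time, including the computation of all the lists $Y_l\cap B(y,t2^l)$ for $y\in Y$. Indeed, $\pi_{l+1}$ maps the list of $y$ at level $l$ into its list at level $l+1$, and by~\eqref{eq:pack} each point has $O(1)$ preimages in $Y_l$.

Call $R_i$ {\em small} if $\rho_i<1/\eps$, and {\em large} otherwise. A small region is rounded to the single point $\tilde R_i=\pi_0(a_i)$, which we call a {\em terminal}. A large region has {\em level} $\lfloor\log_2(\eps\rho_i)\rfloor\ge0$. Two regions are {\em close} if both are large and $w(R_i,R_j)\le\min(\rho_i,\rho_j)/\eps$.

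We cluster the large regions by the familiar shifting technique, applied to both size and position. Let $q=(s+1)/\eps$ and $q'=8^\kappa/\eps$. A {\em shift} is a pair of integers $(\alpha,\beta)$ with $0\le\alpha<q$ and $0\le\beta<q'$. Given a shift, the {\em base} $b$ of a large region $R_i$ is the greatest integer congruent to $\alpha$ modulo $q$ that is at most its level, or $0$ if that integer is negative. Put $g=2^{b+q+2s}$ and $h=b+q+3s+3\kappa$. Then
$$2^b\le\eps\rho_i,\qquad \rho_i/\eps<g,\qquad 2^h=q'g.$$
The {\em center} of $R_i$ is the first point $z\in Y_h$, in a fixed order on $Y$, with $d(z,a_i)\le2^h+\beta g$. The regions with a given base $b$ and center $z$ form a {\em cluster} $C$. Its set of {\em ports} is
$$P_C=Y_b\cap B(z,2^{h+2}).$$
A cluster may have any number of regions, but by~\eqref{eq:pack} it has $O(1)$ ports. For $R_i\in C$ and $y\in Y$,
\begin{equation}\label{eq:port}
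d(y,a_i)\le\rho_i/\eps\quad\Longrightarrow\quad\pi_b(y)\in P_C,
\end{equation}
because $d(z,\pi_b(y))\le2^h+\beta g+g+2^b\le2^{h+2}$. In particular, we may round $R_i$ to $\tilde R_i=\pi_b(R_i)\subseteq P_C$.

Rounding moves a large region by at most $\eps\rho_i$, and a small one by at most $2/\eps$, in Hausdorff distance. So in a sequence containing each region once, rounding all regions changes $\cyc$ by at most
\begin{equation}\label{eq:round}
2\eps\sum_i\rho_i+4n/\eps\le44\eps\opt.
\end{equation}

\begin{lemma}\label{lem:shift}
Two close regions lie in different clusters for at most a $2\eps$ fraction of the shifts.
\end{lemma}
\begin{proof}
If $R_i$ and $R_j$ are close, then $\rho_j\le2w(R_i,R_j)\le2^{s+1}\rho_i$, and symmetrically. Their levels thus differ by at most $s+1$, so their bases differ for at most $s+1=\eps q$ values of $\alpha$.

Fix an $\alpha$ for which the bases agree. Then $d(a_i,a_j)<g$. If the centers differ, some $z\in Y_h$ is within $2^h+\beta g$ of exactly one of the two anchors. Any such $z$ lies in $B(a_i,2^{h+1})$, so there are at most $8^\kappa=\eps q'$ candidates. Each candidate has this property for at most one value of $\beta$.
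\end{proof}

A {\em $C$-link} is a link whose ends are in $P_C$ and which carries between $1$ and $2/\eps$ nonempty subsets of $P_C$. There are only $O(1)$ different $C$-links. A {\em plan} for $C$ is a multiset of $C$-links that carries each set $A$ at least as many times as there are regions $R_i\in C$ with $\tilde R_i=A$. From now on, the vertices of a network are the ends of its links together with all terminals. A network is {\em feasible} if it is Eulerian and consists of plain links and a plan for each cluster. Let $V\subseteq Y_0$ be the set of all terminals and ports.

\begin{theorem}\label{thm:structure}
For some shift there is a feasible network of cost at most $(1+200\eps)\opt$ whose vertices lie in $V$, and in which the plan for each cluster $C$ has at most $|C|$ links.
\end{theorem}
\begin{proof}
Number the regions in an optimal order. {\em Gap} $i$ lies between $R_i$ and $R_{i+1}$, and has weight $w(R_i,R_{i+1})$. Let $W\le3\opt$ be the total weight. By Lemma~\ref{lem:shift}, for some shift the gaps between close regions in different clusters have total weight at most $2\eps W$. {\em Mark} these gaps. Also mark the gaps in the lightest residue class of $\{1,\ldots,n\}$ modulo $1/\eps$. The marked gaps weigh at most $3\eps W$. Since $n\ge1/\eps$, some gap is marked, and at most $2/\eps$ regions lie between consecutive marked gaps.

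A gap is a {\em break} if it is marked or its two regions are not close. The breaks divide the ordering into single small regions and {\em runs} of large regions. Each run lies in one cluster and has at most $2/\eps$ regions. We modify the sequence in three stages.

{\em Stage 1: anchors.} Say that a region $R_i$ adjacent to a break of weight $\omega$ is {\em cheap} there if the break is marked, or $R_i$ is small, or $\rho_i<\eps\omega$. At every break at least one of the two regions is cheap. Wherever $R_i$ is cheap, insert $a_i$ into the break, next to $R_i$. Each insertion costs at most $2\rho_i$, by Lemma~\ref{lem:edit}(b). In the three cases this is at most $4\omega$, $2/\eps$ and $2\eps\omega$ respectively. The total is at most
$$8\cdot3\eps W+4n/\eps+4\eps W\le116\eps\opt.$$

{\em Stage 2: ports.} Consider one end of a run in a cluster $C$ of base $b$. Let $R_i$ be the region at that end, and let $R_j$ be the region across the break, whose weight is $\omega$. The term next to $R_i$ in the break is now a point $y$. If $R_i$ is cheap there, then $y=a_i$. Otherwise $y=a_j$, and $d(y,a_i)\le\omega\le\rho_i/\eps$. In both cases $\pi_b(y)\in P_C$, by~\eqref{eq:port}. Insert $\pi_b(y)$ between $R_i$ and $y$. Since it is inserted next to the point $y$, this costs at most $2\cdot2^b\le2\eps\rho_i$. Over all ends of runs the total is at most $4\eps\sum_i\rho_i\le24\eps\opt$.

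{\em Stage 3: rounding.} Delete the anchors inserted in Stage~1, and round all regions. By~\eqref{eq:round} this costs at most $44\eps\opt$.

The sequence now has $\cyc$ value at most $(1+184\eps)\opt$. Cut it at the rounded small regions and at the inserted ports. Each run becomes a $C$-link for its cluster $C$, and all other links are plain. Lemma~\ref{lem:links} completes the proof.
\end{proof}

We carry out the rest of the algorithm for each of the $O(1)$ shifts.

\subsection{The Contraction Theorem}\label{sec:contract}

Let $\tau=2^{q+3s+3\kappa+3}$. A simple graph on distinct points of $Y_0$ is {\em net-respecting} if for each edge $uv$ there is an $l\ge0$ with $u,v\in Y_l$ and $d(u,v)\le\tau2^l$. Every edge of such a graph has length at least $1$. Its edges of length more than $r$ have their ends in $Y_{l(r)}$, where $l(r)$ is the least $l\ge0$ with $\tau2^l>r$. By~\eqref{eq:pack}, for $t\ge1$,
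\begin{equation}\label{eq:long}
|Y_{l(r)}\cap B(y,tr)|\le(4t\tau)^\kappa.
\end{equation}
The {\em chain} of $v\in Y_0$ is defined by $v_0=v$ and $v_j=\pi_j(v_{j-1})$. The step $v_{j-1}v_j$ has length less than $2^j$ and both ends in $Y_{j-1}$, so it is net-respecting. Steps of length zero are always omitted.

\begin{lemma}\label{lem:graph}
In $O(n\log n)$ time we can build a connected net-respecting graph $G$, containing $V$, with $\len(G)=O(n)$. Each $P_C$ is a clique of $G$, and any $u,v\in V$ are joined in $G$ by a path of length at most $(1+11\eps)d(u,v)$.
\end{lemma}
\begin{proof}
Each terminal is within distance $1$ of an anchor. The $O(1)$ ports of $C$ are within $O(\rho_i)$ of $a_i$, for any $R_i\in C$. Hence $|V|=O(n)$, and a minimum spanning tree of $V$ has length $O(Z)=O(n)$. The cliques on the sets $P_C$ likewise have total length $O(n)$. They are net-respecting, since $2^{h+3}=\tau2^b$.

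Take a spanner on $V$. For each of its edges $uv$, of length $\delta$, put $l=\max(0,\lfloor\log_2\eps\delta\rfloor)$, and replace the edge by the walk $u_0,\ldots,u_l,v_l,\ldots,v_0$. Each of the two chains has length at most $2\eps\delta$. The middle edge has length at most $(1+4\eps)\delta\le(4/\eps)2^l\le\tau2^l$. So the walk is net-respecting and has length at most $(1+8\eps)\delta$. Let $G$ be the union of $V$, these walks and the cliques, and note that $(1+\eps)(1+8\eps)\le1+11\eps$.
\end{proof}

Let $H[y,r]$ be the subgraph of $H$ induced by its vertices in $B(y,r)$. Call $H$ {\em $K$-sparse} if $\len(H[y,r])\le Kr$ for all $y\in Y$ and $r>0$. In the next two lemmas, $H$ is net-respecting and $K\ge(8\tau)^\kappa$ is an integer.

\begin{lemma}\label{lem:cut}
If $\len(H[y,3r])\le3Kr$, then for some $r'\in[r,2r]$ there is a set $\partial$ of at most $4K$ vertices of $H[y,r']$ that includes all those with a neighbor outside $B(y,r')$.
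\end{lemma}
\begin{proof}
Choose $r'$ uniformly in $[r,2r]$. An edge of length $\delta\le r$ can leave $B(y,r')$ only if it belongs to $H[y,3r]$, and it does so with probability at most $\delta/r$. So for some $r'$ at most $3K$ such edges leave the ball. Let $\partial$ consist of their inner ends and of the vertices of $H[y,r']$ in $Y_{l(r)}$. By~\eqref{eq:long} there are at most $K$ of the latter.
\end{proof}

\begin{lemma}\label{lem:tw}
If $H$ is $K$-sparse, then its treewidth is at most $4K(16^\kappa+2)$.
\end{lemma}
\begin{proof}
Put $k=4K$ and $m=(16^\kappa+1)k+1$. We show that for any set $U$ of at most $m$ vertices, there is a tree decomposition with bags of size at most $m+k$, one of which contains $U$. The hypotheses pass to subgraphs, and we use induction on the number of vertices. If there are at most $m$, one bag suffices. Otherwise enlarge $U$ to exactly $m$ vertices.

Let $B(y,r)$ be a smallest ball centered in $Y$ that contains more than $k$ points of $U$. By~\eqref{eq:pack}, $U\cap B(y,2r)$ is covered by $16^\kappa$ balls of radius $r/2$ centered in $U$, so it has at most $16^\kappa k=m-k-1$ points. Take $r'$ and $\partial$ from Lemma~\ref{lem:cut}. Each component $A$ of $H-\partial$ lies wholly inside or wholly outside $B(y,r')$, and either way it has at most $m-k-1$ points of $U$. Hence $(U\cap A)\cup\partial$ has fewer than $m$ vertices, and $A\cup\partial$ misses a vertex of $U$. Apply induction to the subgraph induced by $A\cup\partial$ and the set $(U\cap A)\cup\partial$. For each $A$, join the bag containing this set to a new bag $U\cup\partial$.
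\end{proof}

Let $F$ be a forest on the vertices of $G$, whose edges need not belong to $G$. We write $G/F$ for the graph obtained from $G$ by identifying the vertices of each tree of $F$.

\begin{theorem}\label{thm:contract}
In $O(N\log n)$ time we can find a forest $F$ with $\len(F)\le\eps Z$ such that $G/F$ has treewidth $O(1)$.
\end{theorem}
\begin{proof}
Since $\len(G)=O(Z)$, there is a constant $\eta\in(0,1/2]$ with $4\eta\len(G)\le\eps Z$. Choose integer constants $c$, $K$ and $K'$, in this order, with
$$2^c\ge2^{8\kappa+6}/\eta,\qquad K\ge\max\{32(256\tau)^{2\kappa},\ 2^{2\kappa(c+5)+4}/\eta\},\qquad K'=2^{8\kappa+2}K.$$
We maintain a connected net-respecting graph $H$, initially $G$. A pair $(l,x)$, with $0\le l\le L$ and $x\in Y_l$, is {\em heavy} if $\len(H[x,2^{l+1}])>K2^l$. For $r\le2^L$ and $y\in Y$,
\begin{equation}\label{eq:light}
\text{if no heavy pair $(j,x)$ has $2^j\le2r$, then }\len(H[y,r])\le2Kr.
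\end{equation}
Indeed, for $r<1/2$ the ball contains no edge. Otherwise take the least $j\ge0$ with $2^j\ge r$. Then $2^j\le2r$ and $B(y,r)\subseteq B(\pi_j(y),2^{j+1})$.

As long as there is a heavy pair, take one, $(l,x)$, with $l$ least.

\begin{claim}\label{cl:sparse}
$\len(H[y,r])\le K'r$ for all $y\in Y$ and $r\le2^{l+3}$.
\end{claim}
\begin{proof}
For $r\le2^{l-2}$ this follows from~\eqref{eq:light}. It remains to show that $\len(H[y,2^{l+3}])\le K'2^{l-2}=2^{8\kappa}K2^l$. By~\eqref{eq:pack}, $Y\cap B(y,2^{l+3})$ is covered by $2^{8\kappa}$ balls of radius $2^{l-3}$ centered in $Y$. Each edge of length at most $2^{l-3}$ lies in one of the concentric balls of radius $2^{l-2}$. By~\eqref{eq:light}, these edges have total length at most $2^{8\kappa}K2^{l-1}$. By~\eqref{eq:long} there are at most $(256\tau)^{2\kappa}$ longer edges. Each has length at most $2^{l+4}$, so they contribute at most $K2^{l-1}$.
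\end{proof}

Apply Lemma~\ref{lem:cut} at $x$, with $r=2^{l+1}$ and the constant $K'$. We get a {\em piece} $D=H[x,r']$ and a set $\partial$ of at most $4K'$ of its vertices. We have $K2^l<\len(D)\le K'2^{l+2}$. This upper bound and Claim~\ref{cl:sparse} show that $D$ is $K'$-sparse. Let $T$ be the union of the walks $v_0,v_1,\ldots,v_l,x$ over $v\in\partial$. Then $T$ connects $\partial$, lies in $B(x,2^{l+3})$, and is net-respecting.

\begin{claim}\label{cl:tree}
$\len(T)\le\eta\len(D)$.
\end{claim}
\begin{proof}
The steps $v_{j-1}v_j$ with $j\le l-c$ have total length at most $4K'\cdot2^{l-c+1}\le\eta K2^{l-1}$. The ends of all other edges of $T$ form a $2^{l-c}$-separated set, which has at most $2^{\kappa(c+5)}$ points by~\eqref{eq:pack}. These edges therefore have total length at most $2^{2\kappa(c+5)}2^{l+3}\le\eta K2^{l-1}$.
\end{proof}

Delete from $H$ the edges of $D$ and the vertices of $D$ outside $\partial$. Then add $T$, without duplicating edges. A point of $T$ that is not currently a vertex becomes a {\em new} vertex, distinct from any vertex deleted earlier at that location. The graph $H$ stays connected and net-respecting, and its length drops by at least $\len(D)/2\ge1$.

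So the process stops, say after $k$ steps. Let $G=H_0,H_1,\ldots,H_k$ be the successive graphs, and let $D_j,\partial_j,T_j$ belong to step $j$. Then $\sum_j\len(D_j)\le2\len(G)$, and so $\sum_j\len(T_j)\le2\eta\len(G)$. The graph $H_k$ is $K'$-sparse, by~\eqref{eq:light} and because $Y\subseteq B(y,2^L)$.

Put $S_j=T_{j+1}\cup\cdots\cup T_k$. In each component of $S_0$, shortcut a walk around a spanning tree to a path through the vertices of $G$ in that component. These paths form $F$, and $\len(F)\le4\eta\len(G)\le\eps Z$.

To bound the treewidth, let $Q_j$ be obtained from $H_j$ by identifying vertices that are connected in $S_j$. Thus $Q_0=G/F$ and $Q_k=H_k$. The graph $H_{j-1}$ is contained in $H_j\cup D_j$, and we apply to this union the identifications given by $S_{j-1}=T_j\cup S_j$. Since $T_j\subseteq H_j$, the image of $H_j$ is a contraction of $Q_j$. The vertices of $D_j$ outside $\partial_j$ occur in neither $H_j$ nor $S_{j-1}$. So the image of $D_j$ is $D_j$ with $\partial_j$ merged into one vertex, and the two images share at most this vertex. Therefore
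$$\mathrm{tw}(Q_{j-1})\le\max\{\mathrm{tw}(Q_j),\ \mathrm{tw}(D_j)+1\}.$$
By Lemma~\ref{lem:tw} and downward induction, $\mathrm{tw}(G/F)\le4K'(16^\kappa+2)+1$.

For the running time, store with each pair $(l,x)$ the number $\len(H[x,2^{l+1}])$ and the list of edges of $H[x,2^{l+3}]$. Keep the heavy pairs in one list per level. An edge affects $O(1)$ records per level, so it can be inserted or deleted in $O(\log n)$ time. A step reads one list, which has $O(2^l)$ edges by Claim~\ref{cl:sparse}, and finds $r'$ by sorting their ends by distance from $x$. It deletes and inserts $O(\len(D))$ edges. A step thus takes $O(\len(D)\log n)$ time, and all steps together take $O(n\log n)$.
\end{proof}

\subsection{The Dynamic Program}

A cluster may need many copies of the same link, so we round multiplicities. Let $\mathcal M$ consist of $0,1,\ldots,1/\eps$ and the numbers $\lceil(1+\eps)^j\rceil$ and $\lceil(1+\eps)^j\rceil+1$, for $j\ge0$. For every integer $x\ge0$, some $x'\in\mathcal M$ of the same parity satisfies $x\le x'\le(1+3\eps)x$. Call a network {\em admissible} if:
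\begin{description}
\item[(i)] it consists of a plan for each cluster and of edges of $G$, used as plain links;
\item[(ii)] each edge of $G$ is used at most twice, and each multiplicity in the plan for $C$ belongs to $\mathcal M$ and is at most $2|C|$;
\item[(iii)] it becomes Eulerian when its vertices in each tree of $F$ are identified.
\end{description}
All links keep their original costs.

\begin{lemma}\label{lem:admissible}
For some shift there is an admissible network of cost at most $(1+11\eps)(1+200\eps)\opt$.
\end{lemma}
\begin{proof}
Take the network of Theorem~\ref{thm:structure}. Replace each plain link by a shortest path in $G$, and remove copies of each edge in pairs until at most two remain. Raise each multiplicity $x$ in a plan to $x'$. Plans remain plans, the network stays Eulerian, and its cost grows by a factor of at most $1+11\eps$. Identifying vertices keeps a network Eulerian.
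\end{proof}

\begin{lemma}\label{lem:dp}
A cheapest admissible network can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
The {\em signature} of a plan records, for each pair of ports (possibly equal), whether the number of links joining them is zero, odd, or even and positive. Condition (iii) depends on a plan only through its signature, and a cluster has $O(1)$ signatures. There are $O(1)$ different $C$-links, each with $O(\log(2|C|))$ allowed multiplicities. So we can list all plans for $C$ that satisfy (ii) in time polylogarithmic in $|C|$, which is $O(|C|)$. Keep the cheapest plan of each signature.

It remains to choose one of $O(1)$ options for each of $O(n)$ {\em objects}, namely the clusters and the edges of $G$. For fixed $k$, a tree decomposition of width at most $k$ of a graph of treewidth at most $k$ can be found in linear time~\cite{bod}. Compute one for $G/F$, and root it at an added empty bag. The vertices of an object form a clique of $G$, so their images lie together in some bag. Assign the object to one such bag.

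A choice of options for the objects assigned at or below a bag gives a partial network on the vertices of $G/F$. Its vertices are the ends of the chosen links and the terminals in these bags. We require its vertices outside the current bag to have even degree. A subproblem asks for the cheapest such choice with given values of the following:
\begin{enumerate}
\item the set of vertices of the bag that belong to the partial network;
\item the parities of their degrees;
\item their partition according to the components of the partial network;
\item the number, $0$ or $1$, of components that avoid the bag.
\end{enumerate}
There are $O(1)$ subproblems per bag. A partial network meets the remaining objects only in the bag. Hence these values can be updated in $O(1)$ time when we pass to the parent bag, merge in a child, or add an option for an object. We discard a combination if an odd vertex leaves the bag, or if two components avoid the bag. The subproblem at the root with one component gives the answer.
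\end{proof}

\subsection{Recovering an Ordering of the Regions}

\begin{lemma}\label{lem:extract}
An admissible network of cost $\Lambda$ can be converted in $O(n)$ time into an ordering of cost at most $\Lambda+60\eps\opt$.
\end{lemma}
\begin{proof}
Consider a tree of $F$ that contains a vertex of the network. By (iii), it contains an even number of odd-degree vertices of the network. So some set $J$ of its edges has odd degree at exactly these vertices. Add the edges of $J$ once and the other edges of the tree twice, as plain links. Doing this for all such trees makes the network Eulerian without any identifications. The added cost is at most $2\len(F)\le16\eps\opt$.

The network has $O(n)$ links, and by Lemma~\ref{lem:links} an Euler tour gives a sequence of the same cost. This sequence contains every terminal. By the definition of a plan, it also contains a separate term $\tilde R_i$ for each large region. Repeat each terminal in place, at no cost, so that each small region has its own term too. Delete all other terms, and replace each $\tilde R_i$ by $R_i$. By Lemma~\ref{lem:edit}(a) and~\eqref{eq:round}, this adds at most $44\eps\opt$.
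\end{proof}

\begin{theorem}\label{thm:ptas}
For all fixed $\eps>0$ and $\kappa$, the ATSP on $n$ arbitrary finite regions of total size $N$, in a metric space of doubling dimension at most $\kappa$, can be approximated within $1+\eps$ in $O(N\log n)$ time.
\end{theorem}
\begin{proof}
For each shift, compute the clusters, $G$, $F$ and a cheapest admissible network. Apply Lemma~\ref{lem:extract} to the cheapest network found. By Lemma~\ref{lem:admissible}, and since $\eps\le1/4$, the ordering costs at most
$$[(1+11\eps)(1+200\eps)+60\eps]\,\opt\le(1+900\eps)\opt.$$
It remains to rescale $\eps$.
\end{proof}

\begin{corollary}\label{cor:euclid}
For fixed $D$ and $\eps>0$, the ATSP on $n$ arbitrary segments and balls in $\mathbb{R}^D$ can be approximated within $1+\eps$ in $O(n\log n)$ time. For regions that are unions of polytopes, with $N$ vertices in all, the time is $O(N\log n)$.
\end{corollary}
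\begin{proof}
The space $\mathbb{R}^D$ has doubling dimension $O(D)$. The length of a tour is a convex function of each site, so a segment or a union of polytopes may be replaced by its vertex set. Replace a ball $R_i$ by $O(1)$ of its points at Hausdorff distance at most $\eps\rho_i$ from it. Lemmas~\ref{lem:edit} and~\ref{lem:sum} hold for compact regions, with the same proofs, so the cost of each ordering changes by at most $12\eps\opt$. Apply Theorem~\ref{thm:ptas} and rescale $\eps$.
\end{proof}

{\em Remarks:} (1) The corollary extends to any compact regions for which such finite samples can be computed, and to any norm on $\mathbb{R}^D$. (2) The constant in the running time grows very rapidly with $1/\eps$ and $\kappa$, and we have not tried to reduce it. (3) For general metrics we do not know whether $5/2$ is best possible. In particular, it remains open whether the factor $3/2$ of Christofides can be matched.

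\end{document}
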